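\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newenvironment{idea}{\medskip\noindent{\em Proof idea.} }{\medskip}
\newcommand{\LI}{\mathrm{LI}}
\newcommand{\RLI}{\mathrm{RLI}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\rs}{{\restriction}}
\newcommand{\zl}{z^{\leftarrow}}
\newcommand{\zr}{z^{\rightarrow}}
\newcommand{\zu}{z^{\uparrow}}
\newcommand{\zd}{z^{\downarrow}}

\title{Local improvement in two sweeps: Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent {\em Local improvement principles} are total search problems about labelings of a bounded-degree graph, whose labels are revised one at a time in alternating forward and backward sweeps. The {\em rectangular} principle $\RLI_k$ is the case of a grid swept $k$ times. Beckmann and Buss showed that one sweep can be handled in the bounded arithmetic $U^1_2$, while logarithmically many sweeps give a complete problem for $V^1_2$. The strength of $\RLI_k$ for constant $k\geq 2$ was left open, and these principles became one of the few combinatorial candidates for separating Frege from extended Frege proofs. We show that two sweeps already give completeness, in two senses. {\em Arithmetically}, every NP search problem provably total in $V^1_2$ reduces to $\RLI_2$, provably in $S^1_2$. {\em Propositionally}, the $\RLI_2$ formulas have polynomial size Frege refutations if and only if Frege simulates extended Frege. The proof uses a device resembling one in Japaridze's soundness proof for clarithmetic: keep only a small sketch of a long computation, and fetch everything else from replays of it.
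\end{abstract}

\tableofcontents

\section{Getting started}\label{s1}

We assume familiarity with Buss's theories $S^1_2\subseteq U^1_2\subseteq V^1_2$ \cite{Buss}, and with Frege and extended Frege systems \cite{CR}. The theories $U^1_2$ and $V^1_2$ correspond to polynomial space and exponential time, and are the uniform counterparts of quasipolynomial size Frege and extended Frege proofs. The search problems we need are defined in Section~\ref{s2}.

Ko{\l}odziejczyk, Nguyen and Thapen \cite{KNT} introduced the local improvement principle $\LI$ and proved the following, which we use in the formulation of Beckmann and Buss \cite{BB14}.

\begin{fact}\label{knt}
$V^1_2$ proves that every instance of $\LI$ has a solution. Every NP search problem provably total in $V^1_2$ is many-one reducible to $\LI$, provably in $S^1_2$.
\end{fact}

In \cite{BB14} the strength of $\LI$ was found to depend mainly on the shape of the graph. On a path, $U^1_2$ proves the principle for any number of sweeps. On a grid, $U^1_2$ proves the one-sweep principle $\RLI_1$, whereas logarithmically many sweeps give a complete problem for $V^1_2$. For constant $k\geq 2$, the principle $\RLI_k$ was not known to be either provable in $U^1_2$ or complete for $V^1_2$. It was accordingly put forward in \cite{ABB} as a candidate for separating Frege from extended Frege that might be weaker than a consistency statement; see also \cite{IBC}. Our goal is to settle its status.

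\begin{thm}\label{main}
For every $k\geq 2$, $\RLI_k$ is many-one complete, provably in $S^1_2$, for the provably total NP search problems of $V^1_2$. In particular, $U^1_2$ proves $\RLI_2$ if and only if $V^1_2$ is $\forall\Sigma^b_1$-conservative over $U^1_2$.
\end{thm}

Since $\RLI_k$ is a special case of $\LI$, it is enough, by Fact~\ref{knt}, to reduce $\LI$ to $\RLI_k$. This is done by Theorems \ref{t3}, \ref{t4} and \ref{t5} below, which pass through two auxiliary problems called audits and scanners. The second sentence of the theorem follows from the first, because $U^1_2$ contains $S^1_2$. It shows that ``two'' cannot be lowered to ``one'' unless the two theories have the same $\forall\Sigma^b_1$ consequences. Section~\ref{s6} proves a propositional counterpart with only polynomial overhead, and does not depend on Fact~\ref{knt}.

A similar idea appears in Japaridze \cite[Section 5 and Appendix B]{Jap}. There, a machine with little memory has to follow a long interaction. It retains a bounded number of records, synchronizes neighboring plays by copying, and recovers a forgotten symbol by running the relevant computation again. A label on a grid is in a similar position: it can hold only a bounded number of values of an exponentially long computation. We let the first sweep lay out many replays of that computation, each a copy of its neighbor. The second sweep carries a sketch and fetches missing values as the replays go by. The additional difficulty is that local improvement instances must behave correctly on {\em arbitrary} locally wellformed labelings, so the accuracy of the sketch has to be certified locally. Section~\ref{s5} shows how to do this.

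Two debts should be recorded. Audits are a semantic variant of Kraj\'{\i}\v{c}ek's narrow refutations of circuit definitions \cite{Kra}, and are close to the consistency search problems of \cite{BB17}. Also, Buss and Yolcu \cite{BY} used successive copies of variables to make resolution proofs regular, and our replays play an analogous role.

\section{Labelings, programs, audits and scanners}\label{s2}

We write $[n]$ for $\{0,\ldots,n-1\}$, identify functions with their graphs, and use $\rs$ for restriction.

An instance of each problem below is specified by a parameter. Its numbers, written in binary, and its functions and predicates are computable in polynomial time from that parameter and their arguments. An oracle may be allowed throughout. ``Bounded'' means bounded by a constant independent of the parameter. One problem {\bf reduces} to another if there are polynomial time maps taking instances of the first to instances of the second, and solutions of the latter back to solutions of the former, and $S^1_2$ proves the maps correct. The structural requirements in our definitions, such as $P(i)\subseteq[i]$, are understood to be provable in $S^1_2$.

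Consider a graph of bounded degree on $[a]$, $a\geq1$, given by lists of neighbors; two vertices are adjacent when each lists the other. The smaller neighbors of $z$ are its {\bf predecessors} and the greater ones its {\bf successors}. Let $N(z)$ consist of $z$ and its neighbors, and let $N^2(z)=\bigcup_{z'\in N(z)}N(z')$.

\begin{defi}\label{dli}
An instance of $\LI$ consists of such a graph, a set $[b]$ of {\bf labels}, each having a {\bf score} in $\{0,\ldots,c\}$, an initial labeling $E:[a]\to[b]$, a predicate $\wf(z,\lambda)$, and a function $I(z,\lambda)\in[b]$. The last two take a vertex $z$ and a labeling $\lambda:N(z)\to[b]$; a labeling with a larger domain is tacitly restricted.

We call $\lambda$ {\bf wellformed around} $z$ if $\wf(z',\lambda)$ holds for all $z'\in N(z)$. The vertex $z$ is {\bf ready at} $r$ under $\lambda$ if it has score $r$, and either
\begin{itemize}
\item $r$ is even, its predecessors have score $r+1$ and its successors have score $r$; or
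\item $r$ is odd, its successors have score $r+1$ and its predecessors have score $r$.
\end{itemize}
Let $\lambda^z$ be $\lambda$ with the label of $z$ replaced by $I(z,\lambda)$. A {\bf solution} is one of the following.
\begin{description}
\item[(S1)] A vertex $z$ such that $\wf(z,E)$ fails, or $E$ gives a nonzero score to a member of $N(z)$.
\item[(S2)] A pair $(z,\lambda)$ such that $\lambda:N^2(z)\to[b]$ is wellformed around $z$, the vertex $z$ is ready at some $r$, and either $I(z,\lambda)$ does not have score $r+1$ or $\lambda^z$ is not wellformed around $z$.
\end{description}
\end{defi}

If there were no solution, one could sweep the graph back and forth forever, raising all scores by one in each sweep.

The principle $\RLI_k$ is the case where $c=k$ and the graph is the grid $[L]\times[L]$. Vertices $(x,y)$ are ordered first by the row $y$ and then by the column $x$. Horizontally and vertically consecutive vertices are adjacent. One may also make diagonally consecutive vertices adjacent; all our arguments hold verbatim for both grids. The subscript $k$ counts complete sweeps, so with a strict bound on scores $c$ would be $k+1$.

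\begin{defi}
A {\bf program} of length $n$ over $[b]$ has {\bf gates} $i<n$. Gate $i$ has a bounded set $P(i)\subseteq[i]$ of {\bf arguments}, and a function $g_i$ sending each map $P(i)\to[b]$ to an element of $[b]$. An {\bf assignment} is a partial map from $[n]$ to $[b]$. An assignment $\alpha$ {\bf violates} gate $i$ if $P(i)\cup\{i\}\subseteq\dom\alpha$ and $\alpha(i)\neq g_i(\alpha\rs P(i))$.
\end{defi}

\begin{defi}
An {\bf audit} consists of a program of length $n\geq 1$ and {\bf lines} $t<T$. Line $t$ has
\begin{itemize}
\item a {\bf scope} $D(t)$ and a bounded {\bf context} $C(t)$, with $D(t)\subseteq C(t)\subseteq[n]$;
\item a bounded set of {\bf premises}, which are earlier lines whose scopes are contained in $C(t)$;
\item a predicate on assignments with domain $D(t)$. An assignment defined on $D(t)$ {\bf satisfies} or {\bf falsifies} $t$ according to the value of this predicate on its restriction.
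\end{itemize}
The last line has empty scope and a false predicate. A solution, called a {\bf flaw}, is a pair $(t,\alpha)$ such that $\dom\alpha=C(t)$, and $\alpha$ violates no gate, satisfies all premises of $t$, and falsifies $t$.
\end{defi}

An audit is thus an alleged proof that the program has no computation, and a flaw is an unsound step in it.

\begin{defi}\label{dsc}
A {\bf scanner} consists of a program of length $L\geq1$ over $[b]$, a set $[m]$ of {\bf sketches}, and:
\begin{itemize}
\item for each {\bf stage} $y\leq L$, a set $\Sigma_y\subseteq[m]$ of sketches {\bf admissible} at $y$, with $\Sigma_0=\emptyset$;
\item for each $s\in\Sigma_y$, a bounded set $K_y(s)\subseteq[y]\times[b]$ of {\bf claims} (we put $K_y(s)=\emptyset$ for other $s$);
\item an initial sketch $s_*\in\Sigma_L$ with $K_L(s_*)=\emptyset$;
\item for each $y<L$, a function $\delta_y(s,\rho)\in[m]$ of a sketch $s$ and a map $\rho:P(y)\to[b]$.
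\end{itemize}
A pair $(s,\rho)$ is {\bf good at} $y$ if $s\in\Sigma_{y+1}$ and every claim of the form $(y,\beta)$ in $K_{y+1}(s)$ has $\beta=g_y(\rho)$. A solution, called a {\bf failure}, is a triple $(y,s,\rho)$ such that $(s,\rho)$ is good at $y$, but $s'=\delta_y(s,\rho)$ does not satisfy
\begin{equation}\label{inh}
s'\in\Sigma_y\quad\mbox{and}\quad K_y(s')\subseteq K_{y+1}(s)\cup\rho .
\end{equation}
\end{defi}

A scanner reads its program once, from the last gate to the first, and is shown the argument values $\rho$ of each gate. A claim $(x,\beta)$ says that gate $x$ has value $\beta$. Condition (\ref{inh}) allows the scanner to claim only what it has claimed before or has just seen.

\section{From local improvement to audits}\label{s3}

\begin{thm}\label{t3}
$\LI$ reduces to the problem of finding a flaw in an audit.
\end{thm}

\begin{proof}
Fix an instance as in Definition~\ref{dli}. We schedule $M=ca+1$ steps, forming $c$ complete sweeps and the first step of another. Let $p_r(z)$ be $z$ for even $r$, and $a-1-z$ for odd $r$. For $\tau=ra+j\leq M$ with $j<a$, put $z_\tau=p_r(j)$ and
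\[
h(\tau,z)=\begin{cases}r+1&\mbox{if }p_r(z)<j,\\ r&\mbox{otherwise.}\end{cases}
\]
Step $\tau$ revises $z_\tau$, and $h(\tau,z)$ is the number of revisions of $z$ before step $\tau$. Put $\cell(\tau,z)=z$ if $h(\tau,z)=0$, and $\cell(\tau,z)=ha+p_{h-1}(z)$ if $h(\tau,z)=h>0$. These formulas give the following for $\tau<M$.
\begin{enumerate}
\item[(i)] If $z\neq z_\tau$, then $h$ and $\cell$ have the same values at $(\tau+1,z)$ as at $(\tau,z)$. Also, $h(\tau+1,z_\tau)=h(\tau,z_\tau)+1$ and $\cell(\tau+1,z_\tau)=a+\tau$.
\item[(ii)] If each $z\in N(z_\tau)$ has score $h(\tau,z)$, then $z_\tau$ is ready at $h(\tau,z_\tau)$.
\item[(iii)] $h(M,z_{M-1})=c+1$.
\end{enumerate}
For an assignment $\alpha$, let $\alpha_\tau$ be the partial labeling $z\mapsto\alpha(\cell(\tau,z))$.

The program has length $a+M$. Gate $z<a$ has no arguments and has value $E(z)$. Gate $a+\tau$ has the arguments $\cell(\tau,z)$ for $z\in N(z_\tau)$, and its value on $\alpha$ is $I(z_\tau,\alpha_\tau)$.

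There is a line $(\tau,z)$ for all $\tau\leq M$ and $z<a$, in lexicographic order, followed by one last line. The scope of $(\tau,z)$ is $\{\cell(\tau,z'):z'\in N(z)\}$. Its predicate says that $\wf(z,\alpha_\tau)$ holds and that each $z'\in N(z)$ has score $h(\tau,z')$ under $\alpha_\tau$. We specify premises and contexts, and decode flaws, by cases.

\begin{description}
\item[Case 1] The line is $(0,z)$. It has no premises, and its context is its scope. If $\alpha$ violates no gate, then $\alpha_0$ agrees with $E$ on $N(z)$. So a flaw here makes $z$ a solution of type (S1).

\item[Case 2] The line is $(\tau+1,z)$, with $z\notin N(z_\tau)$. Its only premise is $(\tau,z)$, and its context is its scope. By (i), the two lines have the same scope and predicate, so there is no flaw here.

\item[Case 3] The line is $(\tau+1,z)$, with $z\in N(z_\tau)$. Its premises are $(\tau,z')$ for $z'\in N(z_\tau)$. Its context consists of $a+\tau$ and all $\cell(\tau,z'')$ with $z''\in N^2(z_\tau)$. Given a flaw here with assignment $\alpha$, let $\lambda=\alpha_\tau\rs N^2(z_\tau)$. The premises say that $\lambda$ is wellformed around $z_\tau$ and has the scores $h(\tau,\cdot)$. By (ii), $z_\tau$ is ready at $h(\tau,z_\tau)$. Gate $a+\tau$ is not violated, so $\alpha_{\tau+1}$ agrees with $\lambda^{z_\tau}$ on $N^2(z_\tau)$. Since $\alpha$ falsifies the line, either the new label has the wrong score or $\wf(z,\lambda^{z_\tau})$ fails. Hence $(z_\tau,\lambda)$ is a solution of type (S2).

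\item[Case 4] The line is the last one. Its only premise is $(M,z_{M-1})$, and its context is the scope of that premise. By (iii), the premise demands a label of score $c+1$. There is no such label, and so no flaw here.
\end{description}

The argument uses only division with remainder and case distinctions over boundedly many vertices, so it can be carried out in $S^1_2$.
\end{proof}

\section{From audits to scanners}\label{s4}

\begin{thm}\label{t4}
Finding a flaw in an audit reduces to finding a failure of a scanner.
\end{thm}

\begin{idea}
Start at the last line, which is false, and keep passing from a false line to a false premise. Each such passage needs the values of a few gates that may lie anywhere in the program. The scanner can neither store all values nor go back for them, so it waits for them to appear in the next replay. Eventually it finds a flaw, or else holds values that violate a gate. In the latter case it is caught when it reaches the original program.
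\end{idea}

Throughout this section, fix an audit with $T$ lines and a program of length $n$ over $[b]$.

\subsection{Replays}

The scanner's program has length $L=(T+1)n$. Its first $n$ gates are those of the audit. For $y\geq n$, gate $y$ copies gate $y-n$: we put $P(y)=\{y-n\}$ and $g_y(\rho)=\rho(y-n)$. The gates $qn,\ldots,qn+n-1$ form the $q$th {\bf replay}, for $1\leq q\leq T$.

For $y\geq n$ and $i<n$, let $\pos_y(i)$ be the unique $x$ with $y-n\leq x<y$ and $x\equiv i\pmod n$. For $i<y\leq n$, let $\pos_y(i)=i$. The two definitions agree at $y=n$. If $y\geq n$ and $i=y\bmod n$, then
\begin{equation}\label{pos}
\pos_{y+1}(i)=y,\qquad \pos_y(i)=y-n,\qquad \pos_y(i')=\pos_{y+1}(i')\ \mbox{ for }i'\neq i.
\end{equation}

\subsection{Sketches}

There are three kinds of sketches.
\begin{enumerate}
\item A {\bf line sketch} is $\langle\mathrm{line},t,\alpha\rangle$, where $D(t)\subseteq\dom\alpha\subseteq C(t)$. It is admissible only at stages $y>n$. Writing $y=qn+e$ with $1\leq e\leq n$, it is admissible at $y$ iff $t<q$, the assignment $\alpha$ falsifies $t$, and
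\[\dom\alpha=D(t)\cup\{i\in C(t):i\geq e\}.\]
\item A {\bf gate sketch} is $\langle\mathrm{gate},j,\alpha\rangle$, where $j<n$ and $\dom\alpha=P(j)\cup\{j\}$. It is admissible at $y$ iff $j<y$ and $\alpha$ violates gate $j$.
\item A {\bf clash} is $\langle\mathrm{clash},i,\beta,\beta'\rangle$, where $i<n$ and $\beta,\beta'$ are distinct elements of $[b]$. It is admissible at $y$ iff $i<y\leq n$.
\end{enumerate}
At stage $y$, the claims of an admissible line or gate sketch are the pairs $(\pos_y(i),\alpha(i))$ for $i\in\dom\alpha$. The claims of a clash are $(i,\beta)$ and $(i,\beta')$.

Sketches can be coded by numbers below some $m$ polynomial in $n$, $T$ and $b$. None is admissible at stage $0$. The initial sketch is $s_*=\langle\mathrm{line},T-1,\emptyset\rangle$. It has no claims, and it is admissible at $L=Tn+n$.

\subsection{The procedure {\sc Step}}

The value $\delta_y(s,\rho)$ is computed as follows. If $(s,\rho)$ is not good at $y$, return $s$. Otherwise act according to the following cases.

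\begin{description}
\item[Case 1] $y\geq n$. Write $y=qn+i$ with $i<n$. Here $s$ is not a clash.
\item[Subcase 1.1] $s$ is a gate sketch. Return $s$.
\item[Subcase 1.2] $s=\langle\mathrm{line},t,\alpha\rangle$. If $i\in C(t)\setminus\dom\alpha$, let $\alpha'$ extend $\alpha$ by $\alpha'(i)=\rho(y-n)$. Otherwise let $\alpha'=\alpha$.
\item[Subsubcase 1.2.1] $i>0$. Return $\langle\mathrm{line},t,\alpha'\rangle$.
\item[Subsubcase 1.2.2] $i=0$, so that $\dom\alpha'=C(t)$. If $\alpha'$ violates a gate of the audit, take the least such gate $j$ and return $\langle\mathrm{gate},j,\alpha'\rs(P(j)\cup\{j\})\rangle$. If not, and $\alpha'$ falsifies a premise of $t$, take the least such premise $t'$ and return $\langle\mathrm{line},t',\alpha'\rs D(t')\rangle$. If neither applies, return $s$; we then say that {\sc Step} is {\bf stuck}.
\item[Case 2] $y<n$. Here $s$ is not a line sketch. Nor is it a clash at gate $y$, since the two claims of such a clash cannot both have the value $g_y(\rho)$.
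\item[Subcase 2.1] $s$ is a gate sketch or a clash at a gate smaller than $y$. Return $s$.
\item[Subcase 2.2] $s=\langle\mathrm{gate},y,\alpha\rangle$. Goodness gives $\alpha(y)=g_y(\rho)$, and admissibility gives $\alpha(y)\neq g_y(\alpha\rs P(y))$. So there is a least $i\in P(y)$ with $\alpha(i)\neq\rho(i)$. Return $\langle\mathrm{clash},i,\alpha(i),\rho(i)\rangle$.
\end{description}

\subsection{Every failure yields a flaw}

\begin{lem}\label{stuck}
If $(y,s,\rho)$ is a failure, then $s$ is a line sketch $\langle\mathrm{line},t,\alpha\rangle$, and the assignment $\alpha'$ computed by {\sc Step} makes $(t,\alpha')$ a flaw.
\end{lem}

\begin{proof}
If {\sc Step} is stuck, then $\alpha'$ has domain $C(t)$, violates no gate, satisfies all premises of $t$, and falsifies $t$. So it suffices to verify (\ref{inh}) when $(s,\rho)$ is good at $y$ and {\sc Step} is not stuck.

Consider Case 1, and in Subcase 1.1 let $\alpha'=\alpha$ be the assignment of $s$. The assignment of the returned sketch is a restriction of $\alpha'$. By (\ref{pos}), each of its claims arising from some $i'\neq i$ belongs to $K_{y+1}(s)$. A claim arising from $i$ is $(y-n,\alpha'(i))$. If $i\notin\dom\alpha$, this pair belongs to $\rho$ by construction. If $i\in\dom\alpha$, then $(y,\alpha(i))\in K_{y+1}(s)$, so goodness gives $\alpha(i)=\rho(y-n)$, and again the pair belongs to $\rho$.

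We turn to admissibility in Case 1. A returned gate sketch is admissible because $j<n\leq y$. In Subcase 1.2, $s$ is admissible at $qn+(i+1)$, so $t<q$ and
\[\dom\alpha'=D(t)\cup\{i'\in C(t):i'\geq i\}.\]
This is what admissibility at $qn+i$ requires when $i>0$. When $i=0$ and a premise $t'$ is returned, we have $t'<t<q$. Hence $t'<q-1$, and in particular $q-1\geq1$. So the returned sketch is admissible at $y=(q-1)n+n$.

In Subcase 2.1 the sketch remains admissible and its claims do not change. In Subcase 2.2 the clash is admissible because $i<y<n$. Its first claim belongs to $K_{y+1}(s)$ and its second to $\rho$.
\end{proof}

The lemma concerns a single application of {\sc Step} and uses no induction, so its proof formalizes in $S^1_2$. This proves Theorem~\ref{t4}.

\section{From scanners to two sweeps}\label{s5}

\begin{thm}\label{t5}
For every $k\geq2$, finding a failure of a scanner reduces to $\RLI_k$.
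\end{thm}

\begin{idea}
In the first sweep, row $y$ collects the arguments of gate $y$ from left to right and evaluates the gate on the diagonal. The value then travels up column $y$. In the second sweep, the scanner descends one row at a time, and all vertices of a row hold the same sketch. No vertex can check the whole sketch. However, the vertex in column $x$ can check the claims about gate $x$. By (\ref{inh}), this check follows from the corresponding one in the row above.
\end{idea}

Fix a scanner as in Definition~\ref{dsc}. We build an instance whose labels have scores $0,1,2$ only. It is therefore an instance of $\RLI_k$ for every $k\geq2$, with the same solutions.

\subsection{Labels and wellformedness}

The grid is $[L]\times[L]$. For $z=(x,y)$ we write
\[\zl=(x-1,y),\qquad \zr=(x+1,y),\qquad \zd=(x,y-1),\qquad \zu=(x,y+1).\]
Where they exist, $\zl$ and $\zd$ are predecessors of $z$, and $\zr$ and $\zu$ are successors. The vertex $z$ is {\bf active} if $x\leq y$.

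Let $w$ bound the number of arguments of a gate. A label consists of a score, a value $v\in[b]$, a sketch $s\in[m]$, and two tuples $\pi,\rho\in[b]^w$. At the vertex $(x,y)$, we read $\pi$ as an assignment with domain $P(y)\cap[x+1]$, and $\rho$ as one with domain $P(y)$. Values are listed in increasing order of gates. Surplus entries are ignored, in comparisons as well. The components of the label of $z$ are written $v_z,s_z,\pi_z,\rho_z$.

The predicate $\wf(z,\lambda)$ is true if $z$ is inactive or has score $0$. For an active $z=(x,y)$ of score $1$, it is the conjunction of the {\bf forward conditions}:
\begin{description}
\item[(F1)] If $x>0$, then $\pi_z$ extends $\pi_{\zl}$.
\item[(F2)] If $x\in P(y)$, then $\pi_z(x)=v_z$.
\item[(F3)] If $x<y$, then $v_z=v_{\zd}$. If $x=y$, then $v_z=g_y(\pi_z)$.
\end{description}
For an active $z=(x,y)$ of score $2$, it is the conjunction of these and the {\bf backward conditions}:
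\begin{description}
\item[(B1)] $(s_z,\rho_z)$ is good at $y$.
\item[(B2)] $\rho_z$ extends $\pi_z$.
\item[(B3)] Every claim of the form $(x,\beta)$ in $K_{y+1}(s_z)$ has $\beta=v_z$.
\item[(B4)] If $x<y$, then $(s_z,\rho_z)=(s_{\zr},\rho_{\zr})$.
\item[(B5)] If $y<L-1$, then $s_z=\delta_{y+1}(s_{\zu},\rho_{\zu})$. If $y=L-1$, then $s_z=s_*$.
\end{description}
The initial labeling $E$ sets all components of all labels to zero. Hence there are no solutions of type (S1).

\subsection{The procedure {\sc Improve}}

The label $I(z,\lambda)$ is obtained from that of $z=(x,y)$ as follows. Components that are not mentioned stay unchanged.

\begin{description}
\item[Case 1] $z$ has score $0$. Raise the score to $1$. If $z$ is active, let $\pi'$ be $\pi_{\zl}$, or the empty assignment when $x=0$, and continue.
\item[Subcase 1.1] $x<y$. Set $v_z$ to $v_{\zd}$. Set $\pi_z$ to $\pi'$, extended by the pair $(x,v_{\zd})$ if $x\in P(y)$.
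\item[Subcase 1.2] $x=y$. Set $\pi_z$ to $\pi'$, whose domain is all of $P(y)$. Set $v_z$ to $g_y(\pi')$.
\item[Case 2] $z$ has score $1$. Raise the score to $2$. If $z$ is active, set $s_z$ to the value prescribed by (B5), and set $\rho_z$ to $\rho_{\zr}$ if $x<y$, or to $\pi_z$ if $x=y$.
\item[Case 3] $z$ has score $2$. Change nothing.
\end{description}

In the next three subsections, $z=(x,y)$ is a vertex, and $\lambda$ is an arbitrary labeling of $N^2(z)$ that is wellformed around $z$. We do not assume that $\lambda$ arises from an actual sequence of improvements.

\subsection{The neighbors are not disturbed}

\begin{lem}\label{nb}
If $z$ is ready at $0$ or $1$, then $\wf(z',\lambda^z)$ holds for every neighbor $z'$ of $z$.
\end{lem}

\begin{proof}
Apart from the label of $z'$ itself, the forward conditions at $z'$ mention only the components $v,\pi$ of predecessors of $z'$. The backward conditions at $z'$ mention only components of successors of $z'$.

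Suppose $z$ is ready at $0$. A successor of $z$ has score $0$ and is subject to no conditions. A predecessor of $z$ has score $1$ and is subject only to forward conditions, which do not mention $z$.

Suppose $z$ is ready at $1$. The components $v_z,\pi_z$ do not change, so all forward conditions persist. The only neighbors subject to backward conditions are successors of $z$, and their backward conditions do not mention $z$.
\end{proof}

\subsection{The first sweep never fails}

\begin{lem}\label{fw}
If $z$ is ready at $0$, then $(z,\lambda)$ is not a solution.
\end{lem}

\begin{proof}
The new label has score $1$. If $z$ is active, Subcases 1.1 and 1.2 make (F1)--(F3) true at $z$. Lemma~\ref{nb} covers the neighbors.
\end{proof}

\subsection{The second sweep fails only if the scanner does}

\begin{lem}\label{bw}
If $z$ is ready at $1$ and $(z,\lambda)$ is a solution, then $y<L-1$ and $(y+1,s_{\zu},\rho_{\zu})$ is a failure.
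\end{lem}

\begin{proof}
Assume that either $y=L-1$ or this triple is not a failure. The new label has score $2$, so by Lemma~\ref{nb} it suffices to prove $\wf(z,\lambda^z)$. We may assume that $z$ is active. The forward conditions held at $z$ under $\lambda$, and still hold.

The vertex $\zu$, if $y<L-1$, and the vertex $\zr$, if $x<y$, are active and have score $2$. They therefore satisfy all eight conditions under $\lambda$. Let $s$ and $\rho$ be the new components at $z$. Condition (B5) holds by construction.

We first show that
\begin{equation}\label{key}
s\in\Sigma_{y+1},\ \mbox{ and every claim of the form $(x,\beta)$ in $K_{y+1}(s)$ has }\beta=v_z .
\end{equation}
If $y=L-1$, then $s=s_*$ is admissible and has no claims. Otherwise, by (B1) at $\zu$, the pair $(s_{\zu},\rho_{\zu})$ is good at $y+1$. It does not give a failure, so (\ref{inh}) yields
\[s\in\Sigma_{y+1}\quad\mbox{and}\quad K_{y+1}(s)\subseteq K_{y+2}(s_{\zu})\cup\rho_{\zu}.\]
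Consider $(x,\beta)\in K_{y+1}(s)$. If it belongs to $K_{y+2}(s_{\zu})$, then $\beta=v_{\zu}$ by (B3) at $\zu$. If it belongs to $\rho_{\zu}$, then $x\in P(y+1)$, and $\beta=\pi_{\zu}(x)=v_{\zu}$ by (B2) and (F2) at $\zu$. As $x<y+1$, (F3) at $\zu$ gives $v_{\zu}=v_z$. This proves (\ref{key}), and with it (B3).

It remains to verify (B1), (B2) and (B4).

\begin{description}
\item[Case of $x=y$.] Here $\rho=\pi_z$, which gives (B2), and (B4) is vacuous. By (F3) at $z$, we have $v_z=g_y(\rho)$. So (\ref{key}) says exactly that $(s,\rho)$ is good at $y$, which is (B1).

\item[Case of $x<y$.] Here $\rho=\rho_{\zr}$. By (B2) and (F1) at $\zr$, $\rho$ extends $\pi_{\zr}$, which extends $\pi_z$. This gives (B2).

Next, $s=s_{\zr}$. Indeed, if $y=L-1$, both are $s_*$, by (B5) at $\zr$. Otherwise let $z'=(x+1,y+1)\in N^2(z)$. Using (B4) at $\zu$ and then (B5) at $\zr$, we obtain
\[s=\delta_{y+1}(s_{\zu},\rho_{\zu})=\delta_{y+1}(s_{z'},\rho_{z'})=s_{\zr}.\]
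Thus (B4) holds. Finally, (B1) at $z$ is now the same statement as (B1) at $\zr$.\qedhere
\end{description}
\end{proof}

\begin{lem}\label{end}
If $z$ is ready at $2$, then $z=(0,0)$ and $(0,s_z,\rho_z)$ is a failure.
\end{lem}

\begin{proof}
A predecessor of $z$ would need score $3$. Hence $z$ has none, and $z=(0,0)$. By (B1), $(s_z,\rho_z)$ is good at $0$. Since $\Sigma_0=\emptyset$, condition (\ref{inh}) cannot hold.
\end{proof}

\subsection{The reduction is correct, provably in $S^1_2$}

Every solution has type (S2), and by Lemma~\ref{fw} its vertex is ready at $1$ or $2$. Lemmas \ref{bw} and \ref{end} then extract a failure from one of its labels. The predicate $\wf$ and the functions $E,I$ are polynomial time computable, each making boundedly many calls to the scanner's functions and predicates. The proofs above are case distinctions over boundedly many labels and claims, and use no induction along the grid. They therefore formalize in $S^1_2$. This proves Theorem~\ref{t5}, and hence Theorem~\ref{main}.

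\section{Completeness for extended Frege}\label{s6}

The standard translation from bounded arithmetic to propositional logic has quasipolynomial overhead. A direct use of our reductions does better.

Let $\Lambda=\{0,\ldots,k\}\times[B]$, where the first component of a label is its score. The CNF $\RLI_k(L,B)$ says that tables for $E$, $\wf$ and $I$ on the grid $[L]\times[L]$ admit no solution. Its variables are $\mathsf E_{z,\ell}$, $\mathsf W_{z,\lambda}$ and $\mathsf I_{z,\lambda,\ell}$, for vertices $z$, labels $\ell$ and labelings $\lambda:N(z)\to\Lambda$. Larger labelings are again tacitly restricted. Its clauses are:
\begin{description}
\item[(C1)] $\bigvee_{\ell}\mathsf E_{z,\ell}$, where $\ell$ ranges over the labels of score $0$.
\item[(C2)] $\bigwedge_{z'\in N(z)}\mathsf E_{z',\lambda(z')}\to\mathsf W_{z,\lambda}$, for each $\lambda:N(z)\to\Lambda$ with all scores $0$.
\item[(C3)] $\bigwedge_{z'\in N(z)}\mathsf W_{z',\lambda}\to\bigvee_\ell\mathsf I_{z,\lambda,\ell}$, for each $\lambda:N^2(z)\to\Lambda$ under which $z$ is ready at some $r$. Here $\ell$ ranges over the labels of score $r+1$, so the disjunction is empty if $r=k$.
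\item[(C4)] $\bigwedge_{z'\in N(z)}\mathsf W_{z',\lambda}\wedge\mathsf I_{z,\lambda,\ell}\to\mathsf W_{z'',\lambda[z\mapsto\ell]}$, for $z,\lambda,\ell$ as in (C3) and each $z''\in N(z)$.
\end{description}
For fixed $k$, its size is polynomial in $L+B$.

An {\bf extended Frege refutation} of a CNF $F$ is a sequence of formulas ending in $\bot$. Each is a clause of $F$, or follows from earlier formulas by one of a fixed finite set of sound schematic rules, or is an extension axiom $u\leftrightarrow\psi$. In the last case, the variable $u$ does not occur in $F$, in $\psi$, or in earlier formulas. Connectives have bounded arity.

\begin{thm}\label{t6}
Fix $k\geq2$. There is a polynomial time procedure that takes a $3$-CNF $F$ and an extended Frege refutation $\Pi$ of $F$, and constructs a formula $\RLI_k(L,B)$ and a substitution $\theta$ of bounded size formulas for its variables, with the following property. For each clause $\Gamma$ of $\RLI_k(L,B)$, the formula $\theta(\Gamma)$ has boundedly many distinct variables, and is either a tautology or a consequence of a single clause of $F$.
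\end{thm}

\begin{proof}
For each truth assignment $\xi$ to the variables of $F$, we define an audit over $\{0,1\}$.

Its gates are the distinct subformulas of $\Pi$. They are listed by going through $\Pi$ in order, with subformulas before the formulas containing them. At an extension axiom $u\leftrightarrow\psi$, we list $\psi$ before $u$; this is possible because $u$ is new. A compound formula, or a logical constant, is computed from its immediate subformulas by its truth table. An extension variable $u$ copies its defining formula $\psi$. A variable $p$ of $F$ has no arguments and has value $\xi(p)$. Any other variable has no arguments and has value $0$.

For the $t$th formula $\varphi_t$ of $\Pi$ there is a line $t$ with scope $\{\varphi_t\}$, saying that $\varphi_t$ has value $1$.

\begin{description}
\item[Case 1] $\varphi_t$ is inferred by a rule. The premises are the lines used in the inference. The context consists of the instances of all subformulas of the rule's schema. Suppose that $\alpha$ violates no gate. Give each schematic variable the value that $\alpha$ gives its instance. Then $\alpha$ gives the instance of each subformula of the schema the truth value of that subformula. The rule is sound, so there is no flaw here.

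\item[Case 2] $\varphi_t$ is an extension axiom $u\leftrightarrow\psi$. There are no premises. The context consists of the subformulas of $\varphi_t$, with $\psi$ treated as an atom. An assignment violating no gate gives $u$ and $\psi$ the same value, and so gives $\varphi_t$ the value $1$. There is no flaw here.

\item[Case 3] $\varphi_t$ is a clause of $F$. There are no premises, and the context consists of all subformulas of $\varphi_t$. A flaw here implies that $\xi$ falsifies $\varphi_t$.
\end{description}
We append a last line whose context is $\{\bot\}$ and whose premise is the line of $\bot$. It has no flaw, since the gate $\bot$ has value $0$.

Now apply the constructions of Sections \ref{s4} and \ref{s5}. They give an instance $\mathcal J_\xi$ with label set $\{0,1,2\}\times[B]$. Both $L$ and $B$ are polynomial in the size of $\Pi$ and independent of $\xi$, as is the coding of labels. If $k>2$, enlarge the label set to $\Lambda$, declare $\wf(z,\lambda)$ false whenever a score above $2$ occurs on $N(z)$, and extend $I$ by leaving the label unchanged there. This creates no new solutions.

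The audit depends on $\xi$ only through the gates for variables of $F$, each of which depends on one bit of $\xi$. Each value of $\wf$ or $I$ is computed with boundedly many calls to gate functions. It is thus given by a decision tree of bounded depth in $\xi$, which can be found in polynomial time. From these trees, obtain bounded size formulas $\theta(\mathsf W_{z,\lambda})$ and $\theta(\mathsf I_{z,\lambda,\ell})$ expressing that $\wf(z,\lambda)$ holds and that $I(z,\lambda)=\ell$ in $\mathcal J_\xi$. Let $\theta(\mathsf E_{z,\ell})$ be the truth value of $E(z)=\ell$. For fixed $z$ and $\lambda$, the same tree serves for all $\ell$. So each $\theta(\Gamma)$ has boundedly many distinct variables.

Suppose that $\xi$ falsifies $\theta(\Gamma)$. Since $\mathcal J_\xi$ has no solutions of type (S1), $\Gamma$ has the form (C3) or (C4), and its pair $(z,\lambda)$ is a solution of $\mathcal J_\xi$. Lemmas \ref{fw}--\ref{end} give a failure whose sketch is a component of $\lambda$. Which component it is depends only on $z$ and its score. By Lemma~\ref{stuck}, this sketch is a line sketch for some line $t$, and there is a flaw at $t$. Hence $\varphi_t$ is a clause of $F$ that $\xi$ falsifies. The number $t$ was read from $\Gamma$ alone, so it is the same for every $\xi$ falsifying $\theta(\Gamma)$. Therefore $\theta(\Gamma)$ is a tautology or a consequence of $\varphi_t$.
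\end{proof}

For the converse we need the following upper bound, a propositional form of the totality proof in \cite{KNT}.

\begin{lem}\label{ub}
For fixed $k$, the formulas $\RLI_k(L,B)$ have extended Frege refutations of size polynomial in $L+B$.
\end{lem}

\begin{idea}
Use extension variables to name the labeling after each step of the schedule of Section~\ref{s3}, and prove step by step that it is wellformed. The details are in Appendix~\ref{app}.
\end{idea}

\begin{cor}\label{cor}
Fix $k\geq2$. The formulas $\RLI_k(L,B)$ have Frege refutations of size polynomial in $L+B$ if and only if Frege simulates extended Frege with a polynomial increase in size. The same holds with ``quasipolynomial'' in both places.
\end{cor}

\begin{proof}
One direction follows from Lemma~\ref{ub}. For the other, take an extended Frege refutation of a $3$-CNF $F$, and obtain $L,B,\theta$ from Theorem~\ref{t6}. Apply $\theta$ to a Frege refutation of $\RLI_k(L,B)$; the size grows by a constant factor. Each $\theta(\Gamma)$ has a polynomial size Frege derivation from $F$, by cases on the boundedly many variables involved. Together these give a Frege refutation of $F$ of the required size.

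For an arbitrary tautology $\varphi$, let $F$ be the usual $3$-CNF encoding of $\neg\varphi$, with a variable for each subformula. An extended Frege proof of $\varphi$ gives an extended Frege refutation of $F$. A Frege refutation of $F$ gives a Frege proof of $\varphi$ when the subformulas are substituted for their variables. Both conversions are polynomial.
\end{proof}

\section{Final remarks}

We have not proved a lower bound for Frege proofs. What Corollary~\ref{cor} shows is that, if any family of tautologies separates Frege from extended Frege superpolynomially, then the two-sweep formulas do. Thus they remain a candidate, but not an intermediate one: they are as hard as any formulas with short extended Frege proofs. Likewise, Theorem~\ref{main} leaves no hierarchy between two sweeps and arbitrarily many, since the instance of Section~\ref{s5} works under every score bound that is at least $2$.

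One resource that we did not try to save is the number of labels. In Theorem~\ref{t6} it is polynomial in the size of the refutation, because a sketch names a line or a gate. We have not determined the strength of two sweeps with much smaller label sets, nor how far additional sweeps can compensate for smaller labels.

\appendix

\section{Proof of Lemma \ref{ub}}\label{app}

We have to refute $\RLI_k(L,B)$ in extended Frege, in size polynomial in $L+B$.

Use the schedule $z_\tau$ and the function $h$ of Section~\ref{s3}, with $a=L^2$ and $c=k$. Call a partial labeling {\bf $\tau$-timed} if each vertex $z$ in its domain has score $h(\tau,z)$. Order the labels of each score. Let $\mathsf E^*_{z,\ell}$ be the conjunction of $\mathsf E_{z,\ell}$ with all $\neg\mathsf E_{z,\ell'}$ for smaller $\ell'$ of the same score. Define $\mathsf I^*_{z,\lambda,\ell}$ from $\mathsf I_{z,\lambda,\ell}$ in the same way.

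For $\tau\leq ka$, we introduce extension variables $X_{\tau,z,\ell}$, where $\ell$ has score $h(\tau,z)$. For a $\tau$-timed $\lambda$, write $X_\tau[\lambda]$ for $\bigwedge_{z\in\dom\lambda}X_{\tau,z,\lambda(z)}$. The definitions are
\[
\begin{array}{rcl}
X_{0,z,\ell}&\leftrightarrow&\mathsf E^*_{z,\ell},\\[2pt]
X_{\tau+1,z,\ell}&\leftrightarrow&X_{\tau,z,\ell}\qquad\mbox{for }z\neq z_\tau,\\[2pt]
X_{\tau+1,z_\tau,\ell}&\leftrightarrow&\bigvee_\lambda\bigl(X_\tau[\lambda]\wedge\mathsf I^*_{z_\tau,\lambda,\ell}\bigr),
\end{array}
\]
where $\lambda$ ranges over the $\tau$-timed labelings of $N(z_\tau)$. For $\tau=0,\ldots,ka$ in turn, we derive:
\begin{description}
\item[(a$_\tau$)] for each $z$, exactly one of the variables $X_{\tau,z,\ell}$ is true;
\item[(b$_\tau$)] $X_\tau[\lambda]\to\mathsf W_{z,\lambda}$, for each $z$ and each $\tau$-timed labeling $\lambda$ of $N(z)$.
\end{description}
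For $\tau=0$ these follow from (C1) and (C2).

Suppose they have been derived for $\tau$. By (a$_\tau$), $X_\tau[\lambda]$ holds for some $\tau$-timed labeling $\lambda$ of $N^2(z_\tau)$. There are polynomially many such labelings, and we argue by cases on them. In the case of $\lambda$, the vertex $z_\tau$ is ready at $h(\tau,z_\tau)$, and (b$_\tau$) gives the antecedent of the clause (C3) for $z_\tau$ and $\lambda$.

If $\tau=ka$, the disjunction in that clause is empty. Every case then gives a contradiction, and the refutation is complete.

If $\tau<ka$, then (C3) gives some $\ell$ with $\mathsf I^*_{z_\tau,\lambda,\ell}$, and we split into cases on $\ell$. By (a$_\tau$) and the definitions, $\ell$ is the only label with $X_{\tau+1,z_\tau,\ell}$. This gives (a$_{\tau+1}$). For $z\notin N(z_\tau)$, the statement (b$_{\tau+1}$) is inherited from (b$_\tau$). For $z\in N(z_\tau)$, the only labeling $\mu$ of $N(z)$ with $X_{\tau+1}[\mu]$ is the restriction of $\lambda[z_\tau\mapsto\ell]$, and (C4) gives $\mathsf W_{z,\mu}$.

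Each of the $ka+1$ stages has polynomial size, as required. \qed

\end{document}
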